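# Folded maps without triple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a map of non-zero degree between closed oriented manifolds of dimension $q\ge 7$. We prove that if $f$ is homotopic to a folded map, then it is homotopic to one whose fold has only double points in the image. Double points cannot be removed in general, and the statement fails in degree zero.

**Contents.** 1. Equidimensional folded maps in the image. 2. Terraces. 3. Plugs. 4. Proof of the main theorem. 5. Appendix: acyclic maps, configurations and surgery.

## 1 Equidimensional folded maps in the image

Let $V$ and $W$ be closed connected oriented manifolds of dimension $q$. A smooth map $f:V\to W$ is *folded* if near each singular point it is equivalent to $(y,x)\mapsto(y,x^2)$. Its singular set, the *fold* $S$, is a hypersurface, and $f|_S$ is an immersion. The *multiplicity* of $f$ is the largest number of points of $S$ with a common image. General position only bounds it by $q$. **From Section 2 on we assume $q\ge7$ and put $m=\lfloor q/2\rfloor$.**

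The position of the fold in the source obeys an $h$-principle. Existence was proved by Eliashberg [El70], and the spaces of maps with a given fold were described by Eliashberg and Mishachev [EM11]. These results give no control of $f(S)$, and [EM11] points to the geometry of the image as the harder question.

Gromov [Gr09] found rigidity in the image. For example, for generic maps of hyperbolic manifolds with one-dimensional fibers, the number of crossings of maximal multiplicity is at least proportional to the volume. We show that equidimensional maps behave in the opposite way: all crossings of multiplicity greater than two can be removed.

**Remarks.** **1.** Double points of folds of surfaces are counted in [Gu09] and [DK26], and maps to surfaces with embedded fold are studied in [SS25]. The closest earlier result is the removal of nodes from branched coverings of $S^4$ by Iori and Piergallini [IP02]. We know of no earlier bound on the multiplicity that is independent of $q$.

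**2.** The use of perfect groups and homological stability to remove singularities comes from [Th74] and [EGM11]. Proposition 3.2.1 is a version of the lifting theorems of Hausmann and Vogel [Ha76, HV78], with control of handle indices. Lemma 2.2.1 imitates the classical way of putting a link on a Heegaard surface.

**3.** We do not prescribe the fold in the source, and we do not treat the dimensions $3\le q\le 6$.

### 1.1 The main theorem

Call $f$ *tangential* if $TV$ is stably isomorphic to $f^*TW$.

**1.1.1 (Removal of triple points).** *Let $q\ge7$ and let $f:V\to W$ have non-zero degree. The following are equivalent:*

- *(a) $f$ is tangential;*
- *(b) $f$ is homotopic to a folded map;*
- *(c) $f$ is homotopic to a folded map of multiplicity at most $2$.*

A folded map together with its Jacobian immerses $V$ in $W\times\mathbb R$, so (b) implies (a). The converse is a form of Eliashberg's folding theorem. The new assertion is that (a) implies (c). A small perturbation then makes $f|_S$ an immersion with transverse double points only.

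**1.1.2 (Maps to Euclidean space).** *Every closed connected stably parallelizable manifold of dimension $q\ge7$ admits a folded map to $\mathbb R^q$ of multiplicity at most $2$.*

*Proof.* Apply 1.1.1 to a map $V\to S^q$ of degree one. Remove from $S^q$ an open ball whose closure consists of regular values, and identify the rest with the unit ball in $\mathbb R^q$. Map the $i$-th removed sheet outward to the sphere of radius $1+i$, fold it there, and let it cover the ball of that radius. The images of the new folds are disjoint from each other and from the old ones. ∎

### 1.2 Sharpness

**1.2.1 (Double points cannot be removed).** *If $V$ admits a folded map to $S^q$ of multiplicity at most $1$, then $V$ bounds a parallelizable manifold.*

*Proof.* The image of a component $S_i$ of the fold separates $S^q$. Let $U_i$ be the closure of the side which the two adjacent sheets do not cover. Cut $V$ along the fold and glue a copy of $U_i$ to each of the two copies of $S_i$. The result immerses in $S^q$, so it is a union of spheres.

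Give each sphere the sign of the Jacobian on its part from $V$. The two copies of $U_i$ lie in spheres of opposite signs. Fill each sphere with the upper or the lower hemisphere of $S^{q+1}$, according to its sign, and identify the two copies of each $U_i$. We obtain a manifold immersed in $S^{q+1}$ with boundary $V$. ∎

Thus the number $2$ is optimal, for instance for the exotic $8$-sphere [KM63].

**1.2.2 (Failure in degree zero).** *For every odd $r<q$ there is a tangential map of degree zero such that every folded map homotopic to it has multiplicity at least $r$.*

*Proof.* Let $\tau:\mathbb R^q\to\mathbb R^q$ permute the first $r$ coordinates cyclically and add $1/r$ to the last one. Put $V=T^q$ and $W=T^q/\tau$. Let $f$ be induced by $(x_1,x_2,\dots)\mapsto(0,x_2,\dots)$.

A folded map homotopic to $f$ lifts to $\mathbb R\times T^{q-1}$. The image of the lift contains a cycle homologous to $T^{q-1}$, so it separates the two ends. The frontier of the complementary component containing one end also separates the ends, and it consists of critical values. Let $F\subset\mathbb R^q$ be its preimage.

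For large $R$, the sets $F,\tau F,\dots,\tau^{r-1}F$ separate the $r$ pairs of opposite faces of the cube $[-R,R]^r\times0$. Hence they have a common point $y$ [HW41, IV.1]. The points $\tau^{-i}y$, $0\le i<r$, give $r$ distinct critical values in $\mathbb R\times T^{q-1}$ with the same image in $W$. ∎

## 2 Terraces

In this section we show that handles of index at most $m+1$ can be attached to a covering at the cost of double points only. Normal maps are recalled in Section 5.2. Here they are taken with respect to $TY$.

### 2.1 Terraces and their traces

Let $Y$ be a compact $q$-manifold, possibly with boundary, and let $p:X=X_+\sqcup X_-\to Y$ be a finite covering. We give $X_+$ the normal structure $dp$ and $X_-$ the opposite one. All constructions take place away from the boundary.

A *terrace* over $X$ consists of a compact $q$-manifold $\Pi$, two compact domains $\Pi_\pm\subset\operatorname{Int}\Pi$, embeddings $\iota_\pm:\Pi_\pm\to X_\pm$, and a gradient-like Morse–Smale vector field $\xi$ on $\Pi$. The field points inward along $\partial\Pi$ and $\partial\Pi_\pm$. The unstable manifold of a zero of $\xi$ is its *core*, and the dimension of the core is its *index*. We require that:

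- the zeros in $\Pi_+\cap\Pi_-$ are exactly the sinks, and $p\iota_+=p\iota_-$ near them;
- the zeros outside $\Pi_+\cup\Pi_-$, called *free*, have index at least $2$.

The *trace* of the terrace is the cobordism
$$U(\Pi)=X\times[0,1]\ \cup\ \Pi\times[-1,1],\qquad (x,\pm1)\sim(\iota_\pm(x),1)\ \text{ for }x\in\Pi_\pm .$$
Its upper boundary $X(\Pi)$ is divided by the *wall* $H=\partial\Pi$ into two parts
$$E_\pm=X_\pm^\circ\cup_{\partial\Pi_\pm}(\Pi\setminus\operatorname{Int}\Pi_\pm),\qquad X^\circ_\pm=X_\pm\setminus\operatorname{Int}\iota_\pm(\Pi_\pm).$$

For example, take finitely many pairs $x^i_\pm\in X_\pm$ with $p(x_+^i)=p(x_-^i)=y_i$, where the $y_i$ are distinct. Let $\Pi$ be a union of small balls around the $y_i$, let $\Pi_\pm$ be smaller concentric balls, and let $\iota_\pm$ be the two lifts. We call this terrace *initial*. Its trace is $X\times[0,1]$ with $1$-handles attached. It submerses to $Y$, and this gives it a normal structure extending that of $X$.

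**2.1.1 (Folded maps from low handles).** *Let $U_1$ be the trace of an initial terrace, with connected upper boundary. Let $U$ be obtained from $U_1$ by attaching handles of indices $2,\dots,m+1$, and suppose that the normal map $U_1\to Y$ extends to $U$. Then its restriction to the upper boundary of $U$ is homotopic, relative to a neighborhood of the boundary, to a folded map of multiplicity at most $2$.*

### 2.2 Handles on a terrace

Let $R_\pm\subset H$ be the open set of points whose trajectories reach $\partial\Pi_\pm$, and let $\tau_\pm(x)\in(0,\infty]$ be the time this takes. The complement of $R_+\cup R_-$ lies in the stable manifolds of the free zeros, so it has codimension at least $2$.

The flow identifies the complement of the cores in $\Pi\setminus\Pi_+$ and $\Pi\setminus\Pi_-$ with the *collar*
$$N=\{(x,s)\in H\times\mathbb R:\ -\tau_-(x)\le s\le\tau_+(x)\}\subset X(\Pi).$$
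The parts $X_\pm^\circ$ are attached to it along the graphs of $\pm\tau_\pm$ over $R_\pm$.

We use two moves.

**(A)** Attach a free handle to $\Pi$ along a framed sphere in $H$. This attaches a handle of the same index to $U(\Pi)$. Its framing is the given one together with the normal to $H$.

**(B)** Take a handle of positive index in $X^\circ_\pm$, attached to $\partial\Pi_\pm$ within the image of $R_\pm$. Extend it along trajectories to $H$, and add it to both $\Pi_\pm$ and $\Pi$. The only new zero lies in $\Pi_\pm\setminus\Pi_\mp$.

Move (B) does not change the trace: it attaches a ball along a ball in its boundary. In $X(\Pi)$ it transfers the extended handle from $E_\pm$ to $E_\mp$.

**2.2.1 (Putting a link on the wall).** *Suppose that $X(\Pi)$ is connected and all zeros have index at most $j$, where $1\le j\le m$. Let $K\subset X(\Pi)$ be a disjoint union of $j$-spheres with a non-vanishing normal field $v$. After an isotopy, and moves (B) of indices at most $j$, the link $K$ lies in $H$ and $v$ is normal to $H$.*

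*Proof.* *Step 1: avoiding the cores.* A generic $K$ misses the cores, unless $2j=q$. In that case it meets the $j$-dimensional cores in finitely many points. Every core contains a trajectory converging to a sink, so a core in $E_\pm$ reaches $\partial\Pi_\pm$. Push each intersection point along an arc in the core and off its end into $X^\circ_\pm$. Now $K\subset N\cup X_+^\circ\cup X_-^\circ$. By finger moves we also make every component of $K$ cross $H$.

*Step 2: compression.* Since $j<\dim H$, the local compression theorem [RS01] gives a $C^0$-small isotopy after which $v=\partial_s$ on $K_c=K\cap N$. Then $K_c$ projects to $H$ by an immersion.

Put it in general position. Then $K_c$ is a compact manifold, with boundary $\partial_+K_c\sqcup\partial_-K_c$ on the two graphs. The projection has no triple points, since $3j<2(q-1)$. Its set $\Gamma\subset H$ of double points has dimension $2j-q+1\le1$, and therefore lies in $R_+\cup R_-$. Write $\Gamma=\Gamma_+\cup\Gamma_-$ with compact sets $\Gamma_\pm\subset R_\pm$. Each double point has an *upper* and a *lower* preimage.

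*Step 3: flattening.* Let $L_+$ consist of $\partial_+K_c$ and the upper points over $\Gamma_+$. Let $L_-$ consist of $\partial_-K_c$ and the lower points over $\Gamma_-$. These sets are compact and disjoint. The set $L_+$ contains no lower point, and $L_-$ contains no upper point.

Choose functions $u_\pm\ge0$ on $K_c$ whose supports are small disjoint smooth neighborhoods of $L_\pm$ lying over $R_\pm$. We require that:

- $u_\pm>0$ on the interior of its support;
- $u_\pm=\pm s$ near $\partial_\pm K_c$, and $u_\pm<\tau_\pm$ on $\operatorname{Int}K_c$;
- $u_+$ vanishes at all lower points, and $u_-$ at all upper points.

At every double point the function $s'=u_+-u_-$ is larger at the upper preimage than at the lower one. Hence linear interpolation from $s$ to $s'$ is an isotopy of $K$.

After this isotopy $K=K_0\cup K_+\cup K_-$. Here $K_0\subset H$, and $K_\pm$ lies in the union of $X^\circ_\pm$ and the part of $N\cap E_\pm$ over $R_\pm$. Every component of $K$ meets $K_0$, so $K_\pm$ has no closed components.

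*Step 4: bridges.* Take a thin slab $K_+\times D^{q-j}$ having $K_+$ in its boundary and lying on the side $-v$. Take a similar slab for $K_-$ on the side $+v$. The slabs are attached to $H$ near the disjoint sets $\partial K_\pm$, and they consist of handles of indices $1,\dots,j$. Add them to the terrace by moves (B). The new wall contains $K$ and is transverse to $v$. ∎

### 2.3 Proof of Proposition 2.1.1

Attach the handles of $U$ in order of increasing index. For each index apply 2.2.1 to the attaching spheres, with $v$ the first vector of the framing, and then use move (A). We obtain a terrace with zeros of index at most $m+1$ and a diffeomorphism $U\cong U(\Pi)$. The diffeomorphism is the identity near $X\times0$ and near the cores of the $1$-handles.

Shrink $\Pi_\pm$ by the flow of $\xi$ until $\Pi_+\cap\Pi_-$ lies in small neighborhoods of the sinks. Then $p\iota_+$ and $p\iota_-$ define an immersion near $\Pi_+\cup\Pi_-$. It determines a normal map on
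$$X\times[0,1]\cup(\Pi_+\cup\Pi_-)\times[-1,1].$$
This space deformation retracts to the union of $X$ and the cores of the $1$-handles, where the normal map agrees with the given one. Hence it extends over $U(\Pi)$, in the given homotopy class.

On $\Pi$ the extension is a stable formal immersion. The free handles have index at most $m+1<q$. So the formal immersion destabilizes, and by Hirsch's theorem [Hi59] it is homotopic to an immersion $g:\Pi\to Y$ with $g=p\iota_\pm$ on $\Pi_\pm$.

The union $\Sigma$ of all cores is compact and has dimension at most $m+1$. For $q\ge7$ we have $3(m+1)<2q$. So after a small perturbation $g|_\Sigma$ is at most two-to-one, and no other point of $\Sigma$ has the same image as a sink. The perturbation lifts to a perturbation of $\iota_\pm$.

Since $g$ is locally injective, both properties persist on a neighborhood of $\Sigma$, with the sinks replaced by their neighborhoods. Compose $g$ and $\iota_\pm$ with the flow of $\xi$ for a long time. Then:

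- $g:\Pi\to Y$ is at most two-to-one;
- each point of $\Pi_+\cap\Pi_-$ is the only preimage of its image.

Map $X(\Pi)$ to $Y$ by $p$ on $X^\circ_\pm$ and by $g$ on $\Pi\setminus\operatorname{Int}\Pi_\pm$. After smoothing, this is a folded map whose fold consists of $\partial\Pi$, $\partial\Pi_+$ and $\partial\Pi_-$. A point of $\Pi$ lies on at most one of these hypersurfaces, unless it belongs to $\Pi_+\cap\Pi_-$, where it lies on at most two. Hence the multiplicity is at most $2$. ∎

## 3 Plugs

We shall represent $f$, up to bordism, by a covering of a manifold $Y$ which has the homology of $W$ but a larger fundamental group. Plugs turn $Y$ into $W$ without changing the homology of the covering.

### 3.1 The trefoil plug

Let $O$ be a compact $q$-manifold with a $2$-dimensional spine. A *plug* on $O$ is a cobordism $P$, relative to the boundary, from $O$ to a manifold $\widehat O$, such that:

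- $P$ is built on $O$ from handles of index at most $3$;
- each component $P_i$ of $P$ contains one component $O_i$ of $O$, and $P_i/O_i$ is contractible.

A component is *simple* if $P_i$ is contractible and $O_i$ has as spine the complex $A$ constructed below. If $O\subset X$, we put $\widehat X=(X\setminus\operatorname{Int}O)\cup\widehat O$. We write $X\cup P$ for the resulting cobordism from $X$ to $\widehat X$.

**3.1.1 (The trefoil plug).** *There are a finite acyclic $2$-complex $A$ and a $12$-sheeted covering $\widetilde A\to A$, with monodromy the alternating group $\mathfrak A_{12}$, which have the following property.*

*Every regular neighborhood $O$ of $A$ in a $q$-manifold carries a simple plug $P$. Let $O'\to O$ be a finite covering whose components restrict over $A$ to copies of $A$ or of $\widetilde A$. Then it extends to a map $P'\to P$ from a plug on $O'$, such that:*

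- *the plug $P'$ is simple on the copies of $A$;*
- *the map is a product covering near the side boundary;*
- *$\widehat O{}'\to\widehat O$ is a folded map of multiplicity at most $2$.*

*Proof.* *The model.* Let $C=\mathbb R/6\mathbb Z$ and let $\Delta$ be a triangle with vertices $v_1,v_2,v_3$. Form a quotient $D_0$ of $C\times\Delta$ as follows. Over $v_1$ replace the circle by $\mathbb R/\mathbb Z$. Over the rest of the edge $v_1v_j$, $j=2,3$, replace it by $\mathbb R/j\mathbb Z$. Let $T\subset T'\subset D_0$ be the parts over the edge $v_2v_3$ and over $\partial\Delta$. Then $D_0=T'\cup C\times\Delta$.

Let $t,y,x$ be the circles over $v_1,v_2,v_3$, and let $w$ be the loop $0\times\partial\Delta$. Then
$$\pi_1T=\langle x,y\mid x^2=y^3\rangle,\qquad \pi_1T'=\langle t,w\mid [t^6,w]=1\rangle,\qquad x=t^3,\quad y=wt^2w^{-1}.$$
The space $D_0$ deformation retracts to $t$. The inclusion $T\subset D_0$ is a homology equivalence and abelianizes $\pi_1T$.

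Define a $6$-sheeted covering $\widetilde T'\to T'$ by
$$t\mapsto(0\,1\,2\,3\,4\,5),\qquad w\mapsto(0\,1\,2).$$
The images of $x$ and $y$ generate a transitive non-abelian group. Let $\widetilde T$ be the preimage of $T$. Let $F$ be a union of four discs, whose boundary covers $\partial\Delta$ according to the cycles of $w$. Put $\widetilde D_0=\widetilde T'\cup C\times F$.

We claim that $\widetilde D_0/\widetilde T$ is contractible. The circle $C$ acts freely on $\widetilde D_0$, because all cycles of $x,y,t$ have lengths $2,3,6$ respectively. The orbit space is obtained from the graph $\widetilde T/C$ by adding one vertex, five edges $\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1$ from it, and four discs. Over the path $v_3v_1v_2$, sheet $i$ projects to $\alpha_{i\bmod3}^{-1}\beta_{i\bmod 2}$.

Collapse $\widetilde T/C$ and the edge $\beta_1$. The discs of sheets $3,4,5$ give
$$\alpha_0=1,\qquad \alpha_1=\beta_0,\qquad \alpha_2=1.$$
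Sheets $0,1,2$ then contribute $\beta_0,\beta_0^{-1},\beta_0$, so the last disc gives $\beta_0=1$. The collapsed complex is simply connected and has Euler characteristic $1$, so it is contractible.

By the Gysin sequence, $H_*(\widetilde D_0,\widetilde T)=0$. Since $\widetilde T$ contains an orbit, $\widetilde D_0/\widetilde T$ is also simply connected. This proves the claim.

*The complex $A$.* Two copies of the action on six sheets give a homomorphism $\rho:\pi_1T\to\mathfrak A_{12}$. For each $j\in\mathfrak A_{12}$ take a copy $T_j$ of $T$ with monodromy $j\rho j^{-1}$. The group $\mathfrak A_{12}$ is simple, so it is generated by the images of the commutator subgroups of the groups $\pi_1T_i$.

For each $j$ choose a product $c_j$ of elements of these commutator subgroups with the same monodromy as $x_jy_j^{-1}$. Attach $2$-cells to $\bigvee T_j$ along the loops $x_jy_j^{-1}c_j^{-1}$. The result $A$ is acyclic and carries the covering $\widetilde A$.

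Attaching a copy of $D_0$ along each $T_j$ gives a simply connected acyclic complex $D$. Attaching two copies of $\widetilde D_0$ for each $j$ to $\widetilde A$ gives a complex $\widetilde D$ with $\widetilde D/\widetilde A$ contractible.

*Thickening.* The manifold $O$ is parallelizable, since $A$ is acyclic. Attach framed $1$- and $2$-handles to $O\times[0,1]$ corresponding to the cells of the pairs $(T'_j,T_j)$. The covering extends over them.

The tori $C\times\partial\Delta$ can be pushed to disjoint embedded tori in the upper boundary. Their normal bundles are stably trivial of rank $q-2>2$, hence trivial. Attach along them round handles $C\times\Delta\times D^{q-2}$, each of which consists of a $2$-handle and a $3$-handle. This gives $P\simeq D$.

Over each round handle attach copies of $C\times F\times D^{q-2}$, and copies of the handle itself on the trivial sheets. This gives $P'$, whose components are homotopy equivalent to $D$ or to $\widetilde D$.

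It remains to extend the covering $\partial F\to\partial\Delta$ to a folded map $F\to\Delta$. Three of the discs are mapped diffeomorphically. On the fourth, perturb $z^3$ near the origin to $z^3+\varepsilon\bar z$. This has one singular circle with four cusps, all pointing into the outer annulus. Cancel the cusps in pairs along two arcs in the annulus, as in [El70].

Choose these folded maps generically for the different copies of $F$. Then their fold curves have no triple points in $\Delta$. The fold of $\widehat O{}'\to\widehat O$ is the product of these curves with $C\times S^{q-3}$. ∎

### 3.2 Surgery away from a plug

Let $M$ be either $V$ or $W$, and put $\pi=\pi_1M$.

**3.2.1 (Surgery away from a plug).** *Let $Z\to M$ be an acyclic map from a finite complex. Let $X\to Z$ be a $1$-connected normal map from a closed connected $q$-manifold whose class in $\Omega(M)$ is $[M]$. Let $P$ be a plug on $O\subset X$. Assume that:*

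- *the fundamental group of each component of $O$ maps trivially to $\pi$;*
- *the kernel $G_0$ of $\pi_1Z\to\pi$ is normally generated by the simple components of $O$.*

*Then there is a normal cobordism over $Z$ from $X$ to a manifold $X'$, made of handles of indices $2,\dots,m+1$ attached away from $O$, with the following properties. The inclusion $X'\to X'\cup P$ is acyclic. The map $X'\to M$ extends to a homotopy equivalence $X'\cup P\to M$, whose restriction to $\widehat X{}'$ is homotopic to a diffeomorphism.*

*Proof.* Put $X_0=X\setminus O$. The inclusion $X_0\to X$ is $(q-3)$-connected, so all spheres used below may be taken in $X_0$. A surgery in $X_0$ is a surgery on both $X$ and $\widehat X$.

Use handles of indices $2,\dots,m$ to make $X\to Z$ $m$-connected. In particular $\pi_1X=\pi_1Z$. The simple components of $P$ kill $G_0$. The other components add nothing to the fundamental group, because each $P_i/O_i$ is simply connected. So $\pi_1(X\cup P)=\pi$, and $X\to X\cup P$ is acyclic. Therefore the normal map to $M$ extends over $X\cup P$.

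The dual handles of $P$ have index at least $q-2$, so $\widehat X\to X\cup P$ is an isomorphism on $\pi_1$. By duality it is a homotopy equivalence. These conclusions use only the equality $\pi_1X=\pi_1Z$, which the remaining surgeries preserve.

We have $H_*(M,\widehat X;\mathbb Z\pi)=H_*(Z,X;\mathbb Z\pi)$. By the Hurewicz theorem, $\widehat X\to M$ is $m$-connected and
$$\pi_{m+1}(Z,X)\longrightarrow\pi_{m+1}(M,\widehat X)\quad\text{is onto.}\tag{1}$$

*Case $q=2m+1$.* By 5.3.1 there is a framed link $L\subset\widehat X$ of $m$-spheres, with null-homotopies in $M$, on which surgery gives $M$. By (1), $L$ is homotopic to a link $L'\subset X_0$ whose null-homotopies lift to $Z$.

Make this homotopy regular. Its track in $\widehat X\times[0,1]$ has intersection and self-intersection numbers over $\mathbb Z\pi$. Since $\pi_1X_0\to\pi$ is onto, we can cancel them by further finger moves of $L'$ inside $X_0$.

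The Whitney trick now replaces the track by a concordance in the same homotopy class. In codimension at least $3$ this is straightened to an isotopy [Hu70]. Thus we may assume $L=L'$. Surgery on $L'$ is the required cobordism.

*Case $q=2m$.* Here $m\ge4$. Perform trivial surgeries in $X_0$ so that $\widehat X$ is the upper boundary of the cobordism $B$ of 5.3.1, with classes $e_1,\dots,e_s$. By (1), represent these classes by framed immersed spheres in $X_0$ which are null-homotopic in $Z$, with framings compatible with the normal structure.

The intersection and self-intersection numbers of these spheres vanish in $\widehat X$. So their double points fall into cancelling pairs, with Whitney circles whose classes in $\pi_1X_0$ lie in $G_0$.

Let $Q_0$ be a regular neighborhood of $A$ in $\mathbb R^{m+1}$. Its boundary is a homology $m$-sphere with $\pi_1\partial Q_0=\pi_1A$. Write the class of each Whitney circle as a product of conjugates of loops in the simple components of $O$.

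For each factor, embed a copy of $Q_0\times D^{m-1}$ in $X_0$ in the homotopy class of the corresponding complex $A$. Take it thin, so that it misses the spheres and the other copies. Form the connected sum of one of the two sheets with $\partial Q_0$, along an arc representing the conjugating element. No double points are created.

Rerouting a Whitney arc through these summands makes the Whitney circle null-homotopic in $X_0$. The Whitney trick then gives disjoint framed embedded manifolds $K_i\subset X_0$, with
$$K_i=\partial Q_i,\qquad Q_i=D^{m+1}\natural Q_0\natural\cdots\natural Q_0 .$$

Attach $Q_i\times D^m$ along $K_i\times D^m$. The normal map to $Z$ extends over $D^{m+1}$ by the choice of the spheres, and over the copies of $Q_0$ because they lie in $X_0$. Since $Q_i$ has handles of index at most $2$, we have attached handles of indices $m-1,m,m+1$. The fundamental groups do not change.

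The group $\pi_1Q_i$ maps trivially to $\pi$. So over $\mathbb Z\pi$ the chain complex of $(Q_i,K_i)$ is simply equivalent to a single cell of dimension $m+1$, with boundary $e_i$. Hence the union of $B$ and the trace of this operation on $\widehat X$ is an $s$-cobordism over $M$, from $M$ to $\widehat X{}'$. ∎

## 4 Proof of the main theorem

Let $f$ be tangential of non-zero degree. Let $W'\to W$ be the finite covering corresponding to $f_*\pi_1V$. The homotopy fiber $\Phi$ of $f$ has one component for each sheet of $W'$. Choose the stable isomorphism $TV\cong f^*TW$ so that the lift $V\to W'$ has degree $e>0$ for the induced orientation.

### 4.1 Coverings of a modified target

**4.1.1 (From tangential maps to coverings).** *There are a normal map $Y\to W$ from a closed connected manifold, disjoint copies $A_1,\dots,A_r\subset Y$ of $A$, a finite covering $p:X=X_+\sqcup X_-\to Y$, and a map $\ell:X\to V$ with a homotopy from $f\ell$ to $X\to Y\to W$, such that:*

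1. *for the trefoil plug $P$ on a neighborhood $O$ of $\bigcup A_i$, the map $Y\to W$ extends to a homotopy equivalence $b:Y\cup P\to W$, and $b|_{\widehat Y}$ is homotopic to a diffeomorphism;*
2. *$[X]=[V]$ in $\Omega(V)$, where $X_-$ has the opposite normal structure;*
3. *each component of $p^{-1}(A_i)$ is a copy of $A$ (a trivial sheet) or of $\widetilde A$, and $\ell$ is null-homotopic on it;*
4. *over each $A_i$, every component of $\Phi$ is the label of a trivial sheet of $X_+$.*

*Proof.* We use the notation of Section 5.2. Take $k$ with $ke\ge3q+5$, and put
$$\mathcal E=\mathcal C_{(k+1)e}\times_W\mathcal C_{ke},\qquad \mathcal Q=\mathcal Q_{(k+1)e}\times_W\mathcal Q_{ke}.$$
The Pontryagin–Thom construction gives a section $s:W\to\mathcal Q$ whose two transfers are $(k+1)[V]$ and $k[V]$.

Map $A$ into a fiber of $\mathcal E$ as follows. For each of the two factors and each component of $\Phi$, permute twelve points according to $\widetilde A$. Keep the other points, and all labels, fixed.

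The fundamental group of the fiber is a product of wreath products $\Lambda\wr\mathfrak S_d$. Its commutator subgroup is normally generated by the image of $\pi_1A$. Indeed, the normal closure contains each $\mathfrak A_d$, and hence all elements $(\lambda,\lambda^{-1},1,\dots,1)$ and their conjugates.

Replace $\mathcal E$ by a simplicial complex containing $A$. By 5.2.1 and the Serre spectral sequence, the induced map $\mathcal E/A\to\mathcal Q$ is an isomorphism on $\pi_1$ and on homology with local coefficients in degrees at most $q$. So it is $q$-connected, and $s$ lifts up to homotopy to $\mathcal E/A$.

Apply 5.1.1 to this lift. We get a finite complex $Z_0$ with an acyclic map $Z_0\to W$, and a map $Z_0\to\mathcal E$ lifting $s$ up to homotopy. The kernel of $\pi_1Z_0\to\pi_1W$ is normally generated by finitely many copies of $A$, each mapped to $\mathcal E$ as above.

Since $\Omega(Z_0)=\Omega(W)$, there is a normal map $Y\to Z_0$ representing $[W]$. Make it $2$-connected by surgery, and lift the copies of $A$ to disjoint embeddings in $Y$. Then apply 3.2.1 with $M=W$. This gives (1).

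The map $Y\to\mathcal E$ defines the coverings $X_\pm$, the map $\ell$ and the homotopy. Their classes are the transfers of $s_*[W]$, so $[X]=(k+1)[V]-k[V]=[V]$. Properties (3) and (4) hold by the choice of $A\to\mathcal E$. ∎

Given a map $Z\to Y$, call a path in $Z$ *vertical* if it projects to a null-homotopic loop.

**4.1.2 (A finite model).** *The manifold $X$ lies in a finite complex $Z$ to which $p$, $\ell$ and the homotopy over $W$ extend, so that:*

- *$Z\to V$ is acyclic, and its kernel on $\pi_1$ is normally generated by the trivial sheets over the $A_i$;*
- *every point of $Z$ is joined by a vertical path to $X_+$, and also to $X_-$.*

*Proof.* Collapsing each $A_i\subset Y$ to a point gives a complex homotopy equivalent to $Y\cup P\simeq W$. So $p$, $f$ and the homotopy define a map from the mapping cylinder $L\simeq V$ of $\ell$ to this quotient. Apply 5.1.1 relative to $X$. We obtain $Z\supset X$ with all the required maps. The kernel of the acyclic map $Z\to V$ is normally generated by finitely many fibers $\{l\}\times A_i$.

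The image of $\pi_1Z$ in $\pi_1Y$ contains every conjugate of $\pi_1A_i$. To see this, lift the conjugating path to $X$ and use the copy of $A_i$ in $Z$ over its end point. Hence the covering $Y'\to Y$ corresponding to this image is the pull-back of $W'$.

Two points of $Z$ are joined by a vertical path exactly when they have the same image in $Y'$. The maps $X_\pm\to Y'$ are coverings, hence surjective. This gives the second assertion.

By (4), each of the generating fibers is joined by a vertical path to a trivial sheet over the same $A_i$. Attach to $Z$ a cylinder $A\times[0,1]$ along the fiber, the path and the sheet. The pair
$$(A\times[0,1],\ A\times\{0,1\}\cup\mathrm{pt}\times[0,1])$$
has zero homology. The map to $Y$ extends because the path is vertical. The map to $V$ and the homotopy over $W$ extend by obstruction theory, since $\pi_1A$ maps trivially there.

The new map $Z\to V$ is still acyclic, and each generating fiber is now homotopic to a trivial sheet. ∎

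### 4.2 Proof of Theorem 1.1.1

Take $Y$, $X$ and $Z$ from Section 4.1. Put $O'=p^{-1}(O)$, and let $P'\to P$ be given by 3.1.1. The folded map is constructed in four steps.

- **One-handles.** Take a path in $Z$ with ends in $X$. Lifting its projection to $X$, we write it as a path in $X$ followed by a vertical path. By 4.1.2, a vertical path with ends in $X$ is homotopic to a product of at most two vertical paths, each joining sheets of opposite signs. So finitely many such paths, with ends outside $O'$, make the map to $Z$ $1$-connected when they are added to $X$. Use them as the $1$-handles of an initial terrace.

- **Higher handles.** Apply 3.2.1, with $M=V$ and the plug $P'$, to the upper boundary of the trace of this terrace. We obtain a normal cobordism $U$ over $Z$ from $X$ to a manifold $X'$. Its further handles have indices $2,\dots,m+1$ and are attached away from $O'$. We also obtain a homotopy equivalence $a:X'\cup P'\to V$ such that $a|_{\widehat X{}'}$ is homotopic to a diffeomorphism.

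- **Folding.** Put $Y_0=Y\setminus\operatorname{Int}O$. The inclusion $Y_0\to Y$ is $(q-3)$-connected, and $m+1\le q-3$. So we can deform $U\to Z\to Y$ to send all handles into $Y_0$. Apply 2.1.1 over $Y_0$. It gives a folded map $X'\setminus\operatorname{Int}O'\to Y_0$ of multiplicity at most $2$, equal to $p$ near the boundary.

- **Plugging.** Glue this map to the folded map $\widehat O{}'\to\widehat O$. We obtain a folded map $g:\widehat X{}'\to\widehat Y$. The critical values of the two pieces lie in the disjoint sets $\operatorname{Int}Y_0$ and $\operatorname{Int}\widehat O$, so $g$ has multiplicity at most $2$.

It remains to identify the homotopy class. By construction, $g$ extends to a map $G:X'\cup P'\to Y\cup P$ whose restriction to $X'$ is homotopic to $X'\to Z\to Y$. Hence $bG$ and $fa$ are homotopic on $X'$. The inclusion $X'\to X'\cup P'$ is acyclic, so they are homotopic on $X'\cup P'$.

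Restrict to $\widehat X{}'$, and replace $a|_{\widehat X{}'}$ and $b|_{\widehat Y}$ by homotopic diffeomorphisms $\alpha$ and $\beta$. Then $\beta g\alpha^{-1}:V\to W$ is homotopic to $f$, is folded, and has multiplicity at most $2$. ∎

## 5 Appendix: acyclic maps, configurations and surgery

### 5.1 Acyclic maps

A map of connected complexes $X\to X^+$ is *acyclic* if it induces isomorphisms on homology with all local coefficients on $X^+$. A map out of $X$ which kills the kernel of $\pi_1X\to\pi_1X^+$ extends to $X^+$, uniquely up to homotopy. An isomorphism over $X$ between stable bundles on $X^+$ also extends. See [HH79].

**5.1.1 (Finite pull-backs).** *Let $A_1,\dots,A_r$ be disjoint copies of $A$ in a simplicial complex $E$, and let $E'$ be obtained by collapsing each of them to a point. Let $\phi:L\to E'$ be a map from a finite connected complex. After a homotopy of $\phi$:*

- *the fiber product $Z=L\times_{E'}E$ is a finite complex;*
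- *the map $Z\to L$ is acyclic;*
- *its kernel on $\pi_1$ is normally generated by finitely many fibers $\{l\}\times A_i$.*

*If $\phi$ is given on a subcomplex $X$ by a piecewise linear map to $E$, then the homotopy can be fixed on $X$, and $X\subset Z$.*

*Proof.* We may assume that $E$ is finite. Realize $E\to E'$ semialgebraically and approximate $\phi$ by a semialgebraic map. Then $Z$ is compact and semialgebraic, hence triangulable.

Let $L_i$ be the preimage of the $i$-th collapsed point. Then $L$ is obtained from $Z$ by projecting each subcomplex $L_i\times A_i$ to $L_i$. The Mayer–Vietoris and van Kampen theorems give the assertions, with one fiber for each component of each $L_i$. ∎

### 5.2 Normal maps and configuration spaces

Let $Z$ be a space with a map to $W$. A *normal map* to $Z$ is a map from a compact manifold, together with a stable isomorphism of its tangent bundle with the pull-back of $TW$. We write $\Omega(Z)$ for the bordism group of normal maps from closed $q$-manifolds. Acyclic maps induce isomorphisms of these groups, by the Atiyah–Hirzebruch spectral sequence. The identity maps define classes $[W]\in\Omega(W)$ and $[V]\in\Omega(V)$.

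Let $\Phi$ have finitely many components. Let $C_d(\Phi)$ be the space of configurations in $\mathbb R^\infty$ with labels in $\Phi$, with exactly $d$ labels in each component. The Pontryagin–Thom collapse maps it to a component $Q_d(\Phi)$ of $\Omega^\infty\Sigma^\infty\Phi_+$.

**5.2.1 (Barratt–Priddy–Quillen–Segal theorem with stability).** *If $d\ge3q+5$, then $C_d(\Phi)\to Q_d(\Phi)$ induces the abelianization on $\pi_1$. It induces an isomorphism on homology in degrees at most $q+1$, with any local coefficients on the target.*

The limit as $d\to\infty$ is treated in [BP72, Se73], and with local coefficients in [MS76, RW13]. The range is given by [Kr19, Theorem D]. For disconnected $\Phi$ one takes the product over the components.

Applying these constructions to the homotopy fibers of $f$ gives fibrations $\mathcal C_d$ and $\mathcal Q_d$ over $W$. Transversality defines a *transfer* $\Omega(\mathcal Q_d)\to\Omega(V)$. If a normal map $Y\to\mathcal Q_d$ comes from $\mathcal C_d$, then its transfer is the covering of $Y$ formed by the points of the configurations, mapped to $V$ by the labels.

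Conversely, embed $k$ disjoint copies of $V$ in $W\times\mathbb R^N$ over $f$. Their normal bundles are trivialized by the stable isomorphism. The collapse map is a section $s$ of $\mathcal Q_{ke}$, and the transfer of $s_*[W]$ is $k[V]$.

### 5.3 Surgery in the middle dimension

**5.3.1 (The last handles).** *Let $X\to M$ be an $m$-connected normal map of closed $q$-manifolds which is normally cobordant to the identity.*

- *If $q=2m+1$, there is a normal cobordism from $X\to M$ to the identity which consists of handles of index $m+1$ only.*
- *If $q=2m$, then after trivial surgeries of index $m$ the manifold $X$ is the upper boundary of a normal cobordism*
$$B=M\times[0,1]\ \natural\ s(S^m\times D^{m+1}).$$
*The spheres $S^m\times\mathrm{pt}\subset X$ represent classes $e_1,\dots,e_s\in\pi_{m+1}(M,X)$ whose intersection and self-intersection numbers vanish.*

This is standard handle theory; see [Wa99, Chapters 1, 5 and 6]. In the odd case, one makes a normal cobordism $(m+1)$-connected over $M$. Its relative homology is then stably free and concentrated in degree $m+1$. After interior connected sums with $S^{m+1}\times S^{m+1}$, all handles of other indices cancel.

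In the even case, one makes the cobordism $m$-connected over $M$, so that it has handles of indices $m$ and $m+1$ only. The middle level is obtained from either end by trivial surgeries.

## References

[BP72] M. Barratt, S. Priddy, On the homology of non-connected monoids and their associated groups, *Comment. Math. Helv.* 47 (1972).

[DK26] J. Drouin, L. Kahmeyer, A lower bound on the self-intersections of fold singularities, arXiv:2605.12989.

[El70] Y. Eliashberg, On singularities of folding type, *Math. USSR Izv.* 4 (1970).

[EGM11] Y. Eliashberg, S. Galatius, N. Mishachev, Madsen–Weiss for geometrically minded topologists, *Geom. Topol.* 15 (2011).

[EM11] Y. Eliashberg, N. Mishachev, Topology of spaces of $S$-immersions, arXiv:1108.1270.

[Gr09] M. Gromov, Singularities, expanders and topology of maps. Part 1, *Geom. Funct. Anal.* 19 (2009).

[Gu09] L. Guth, Minimal number of self-intersections of the boundary of an immersed surface in the plane, preprint (2009).

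[Ha76] J.-C. Hausmann, Homology sphere bordism and Quillen plus construction, *Lecture Notes in Math.* 551 (1976).

[HH79] J.-C. Hausmann, D. Husemoller, Acyclic maps, *Enseign. Math.* 25 (1979).

[HV78] J.-C. Hausmann, P. Vogel, The plus construction and lifting maps from high dimensional manifolds, *Proc. Sympos. Pure Math.* 32 (1978).

[Hi59] M. Hirsch, Immersions of manifolds, *Trans. Amer. Math. Soc.* 93 (1959).

[Hu70] J. F. P. Hudson, Concordance, isotopy, and diffeotopy, *Ann. of Math.* 91 (1970).

[HW41] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton, 1941.

[IP02] M. Iori, R. Piergallini, 4-manifolds as covers of the 4-sphere branched over non-singular surfaces, *Geom. Topol.* 6 (2002).

[KM63] M. Kervaire, J. Milnor, Groups of homotopy spheres I, *Ann. of Math.* 77 (1963).

[Kr19] M. Krannich, Homological stability of topological moduli spaces, *Geom. Topol.* 23 (2019).

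[MS76] D. McDuff, G. Segal, Homology fibrations and the "group-completion" theorem, *Invent. Math.* 31 (1976).

[RW13] O. Randal-Williams, "Group-completion", local coefficient systems and perfection, *Q. J. Math.* 64 (2013).

[RS01] C. Rourke, B. Sanderson, The compression theorem I, *Geom. Topol.* 5 (2001).

[SS25] O. Saeki, R. Sadykov, On the number of components of folds of image simple fold maps, arXiv:2509.03878.

[Se73] G. Segal, Configuration-spaces and iterated loop-spaces, *Invent. Math.* 21 (1973).

[Th74] W. Thurston, The theory of foliations of codimension greater than one, *Comment. Math. Helv.* 49 (1974).

[Wa99] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., Amer. Math. Soc., 1999.
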